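\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\X}{\mathbb{X}(\Gamma,G)}
\newcommand{\Xaa}{\mathbb{X}_{\mathrm{A^2}}(\Gamma,G)}
\newcommand{\Xw}{\mathbb{X}_{\mathrm{WA}}(\Gamma,G)}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

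\title[Weakly amalgam Anosov representations]{Weakly amalgam Anosov representations and the largest domain of discontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a one-ended, torsion-free hyperbolic group $\Gamma$ and a semisimple Lie group $G$ with finite center, we enlarge the domain of discontinuity for $\Out(\Gamma)$ found by Canary, Lee and Stover. When $G=\PSL_2(\C)$ and the surfaces in the JSJ splitting are orientable, the new domain contains every generic point of every domain of discontinuity. For a closed orientable surface, we show that the simple-stable representations into $\PSL_2(\C)$ form the largest domain of discontinuity. In the appendix, we prove that they all lift to $\SL_2(\C)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a one-ended, torsion-free hyperbolic group and $G$ a semisimple Lie group with finite center. This paper asks how large a domain of discontinuity for the action of $\Out(\Gamma)$ on
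\[
\X=\Hom(\Gamma,G)/G
\]
can be. A \emph{domain of discontinuity} is an invariant open set on which the action is properly discontinuous. Each of its points is \emph{wandering}: it has a neighborhood $U$ such that $\phi(U)$ meets $U$ for only finitely many $\phi\in\Out(\Gamma)$.

Canary, Lee and Stover \cite[Thm.\ 1.1]{CLS} showed that the amalgam Anosov representations form a domain of discontinuity $\Xaa$ containing the Anosov representations. They also showed that it need not be maximal. We introduce the space $\Xw$ of \emph{weakly amalgam Anosov} representations, extend their theorem to it, and prove a converse for $\PSL_2(\C)$.

Call $\rho:\Gamma\to\PSL_2(\C)$ \emph{generic} if every noncyclic vertex group of the JSJ splitting has Zariski dense image (over $\C$), and $\tr^2\rho(c)\neq4$ whenever $c$ generates an edge group. These conditions define a Zariski open set which contains every Anosov representation.

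\begin{Theorem}\label{main}
Suppose that $\Gamma$ is a one-ended, torsion-free hyperbolic group and $G$ is a semisimple Lie group with finite center. Then $\Xw$ is open and $\Out(\Gamma)$-invariant, and the following hold.
\begin{enumerate}
\item $\Xaa\subset\Xw$.
\item $\Out(\Gamma)$ acts properly discontinuously on $\Xw$.
\item If $G=\PSL_2(\C)$ and the surfaces in the JSJ splitting of $\Gamma$ are orientable, then a generic representation is wandering if and only if it lies in $\Xw$.
\end{enumerate}
\end{Theorem}

In the setting of (3), therefore, no domain of discontinuity contains a generic point outside $\Xw$. We make no maximality claim for other targets or for nonorientable surfaces.

An amalgam Anosov representation is Anosov on each Fuchsian vertex group. We ask only for Anosov behavior along each limit of simple closed geodesics, and the type of that behavior may vary with the limit. At cyclic vertices we impose a transversality condition. Section \ref{sec:ex} shows that the enlargement is real, and answers negatively the question in \cite[\S7.6]{CLS} of whether the Canary--Storm domain $W(M)$ is maximal.

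For closed surfaces the genericity assumption can be dropped.

\begin{Theorem}\label{closed}
Let $S$ be a closed orientable surface of genus at least two. A point of $\mathbb X(\pi_1(S),\PSL_2(\C))$ is wandering if and only if it is simple-stable. Hence the simple-stable representations form a domain of discontinuity containing all others. Moreover, a representation which does not lift to $\SL_2(\C)$ is never wandering.
\end{Theorem}

Tholozan and Wang \cite{TW} asked whether the simple Anosov representations form a maximal domain of discontinuity. The answer is thus yes for $\PSL_2(\C)$, and we will see that it is no for $\PSL_2(\C)\times\PSL_2(\C)$. Goldman \cite{Go06} conjectured that quasifuchsian space is a maximal domain of discontinuity. Theorem \ref{closed} excludes any enlargement in the component of nonliftable representations. It also makes this conjecture equivalent to the statement, which we do not prove, that simple-stable representations are quasifuchsian.

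The main work lies in part (3). Near a wandering point all nonperipheral simple closed curves are loxodromic, so their lengths are positive pluriharmonic functions and obey Harnack's inequality. We combine this with the symplectic structure in two ways. Bending flows are periodic, which forces a positive lower bound on these lengths. Bounded sets have finite volume, which forces the mapping class group orbit to diverge. These two facts confine the pleated surfaces of the representation to a compact subset of Teichm\"uller space, and simple-stability follows.

\medskip\noindent
\emph{Historical remarks:} Minsky \cite{Mi} found the first domain of discontinuity larger than the convex cocompact locus, for free groups. Our proof of part (2) follows the scheme of Canary--Storm \cite{CS} and Canary--Lee--Stover \cite{CLS}. Simple-stable and simple Anosov representations of closed surface groups, and the proper discontinuity of the action on them, were studied by Lee \cite{Lee}, Tholozan--Wang \cite{TW}, Remfort-Aurat \cite{RA} and Minsky--Wang \cite{MW}.

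Less was known in the converse direction. By work of Souto--Storm \cite{SS} and Lee \cite{Lee}, no domain of discontinuity meets the boundary of quasifuchsian space. For the one-holed torus, Tan--Wong--Zhang \cite{TWZ} described the largest domain by Bowditch's Q-conditions. Lee--Xu \cite{LX} and Series \cite{Se} identified those conditions with primitive-stability, and Schlich \cite{Sch} proved an analogous equivalence for the four-holed sphere. Theorem \ref{surface} is a counterpart of these results in every genus. Pluriharmonicity of length in stable families also underlies the work of Deroin--Dujardin \cite{DD}, and our use of pleated surfaces is modeled on Thurston's \cite{Th}.

\medskip\noindent
\emph{Outline of the paper:} Sections \ref{sec:lam} and \ref{sec:jsj} contain the material we need on laminations and JSJ splittings. Section \ref{sec:basic} defines $\Xw$. Section \ref{sec:surf} finds the wandering points of relative character varieties of surfaces, and Section \ref{sec:proof} proves Theorem \ref{main}. Theorem \ref{closed} is proved in Section \ref{sec:ex} and the appendix.

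\section{Anosov representations and laminations}\label{sec:lam}

\subsection{Definitions}

Fix a point $p$ in the symmetric space of $G$. The translation length $\ell(g)=\lim d(p,g^np)/n$ is continuous and conjugation invariant. We write $\ell_\rho(\gamma)=\ell(\rho(\gamma))$. The letter $\tau$ always denotes a representation $G\to\SL_d(\R)$ with $d\geq2$, and $s_1\geq s_2\geq\cdots$ denote singular values. The spectral radius of $\tau(g)$ is at most $e^{C_\tau\ell(g)}$, and
\begin{equation}\label{upper}
\log\frac{s_1}{s_2}(\tau(g))\leq C_\tau\,(d(p,gp)+1).
\end{equation}

We use the following properties of an Anosov representation $\rho:H\to G$ (see \cite[Prop.\ 4.3]{GW} and \cite[Thm.\ 1.3]{GGKW}). There is a $\tau$ such that:
\begin{enumerate}
\item[(A1)] $\log\frac{s_1}{s_2}(\tau\rho(h))\geq c|h|-C$ for some $c,C>0$ and all $h\in H$, where $|h|$ is word length.
\item[(A2)] There are equivariant maps $\xi$ and $\theta$ from $\partial H$ to the lines and hyperplanes of $\R^d$, with $\xi(x)\not\subset\theta(y)$ for $x\neq y$. If $h$ has infinite order and attracting fixed point $x$, then $\tau\rho(h)$ is biproximal, with attracting line $\xi(x)$ and attracting hyperplane $\theta(x)$.
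\end{enumerate}

Let $F$ be a compact connected hyperbolic surface with geodesic, possibly empty, boundary. Write $\ell_F$ for its length function and fix $o\in\widetilde F$. Let $\Mod_0(F)\subset\Out(\pi_1(F))$ be the group of mapping classes which preserve each oriented boundary component, and the orientation of $F$ if it has one.

Let $\cS$ be the set of simple closed geodesics not contained in $\partial F$. View each, with both orientations, as a compact subset of $T^1F$. The closure $\cL$ of $\cS$ in the Hausdorff topology is a compact space of geodesic laminations.

\begin{Definition}
A representation $\sigma:\pi_1(F)\to G$ is \emph{Anosov along} $\lambda\in\cL$ if there is a $\tau$ with the following property. For every $R$ there are $c,C>0$ such that
\begin{equation}\label{gap}
\log\frac{s_1}{s_2}\big(\tau\sigma(g^{-1}h)\big)\geq c\,|g^{-1}h|-C
\end{equation}
whenever $go$ and $ho$ lie within $R$ of one lift of a leaf of $\lambda$. It is \emph{lamination Anosov} if it is Anosov along every $\lambda\in\cL$.
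\end{Definition}

By the Morse lemma, this notion is independent of the metric and invariant under homeomorphisms of $F$. The simple Anosov representations of \cite{TW} satisfy it with one $\tau$ for all $\lambda$.

A representation $\sigma$ into $\PSL_2(\C)$ is \emph{simple-stable} if for every $R$ there are $c,C>0$ such that
\begin{equation}\label{stable}
d(\sigma(g)p,\sigma(h)p)\geq c\,|g^{-1}h|-C
\end{equation}
whenever $go$ and $ho$ lie within $R$ of one lift of a curve in $\cS$.

\subsection{Basic properties}

\begin{Lemma}\label{uniform}
If $\sigma$ is lamination Anosov, then there are $c>0$ and a neighborhood $N$ of $\sigma$, consisting of lamination Anosov representations, such that
\[
\ell_{\sigma'}(\gamma)\geq c\,\ell_F(\gamma)\qquad\text{for all }\sigma'\in N,\ \gamma\in\cS.
\]
A representation into $\PSL_2(\C)$ is lamination Anosov if and only if it is simple-stable.
\end{Lemma}

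\begin{proof}
Fix $\lambda\in\cL$ and the corresponding $\tau$. Parallel transport in the flat bundle of $\tau\sigma$ is a linear cocycle over the geodesic flow. Up to bounded factors, its values along $\lambda$ are the matrices in \eqref{gap}. By Bochi--Gourmelon \cite[Thm.\ A]{BG}, uniform exponential growth of $s_1/s_2$ over a compact invariant set is equivalent to the existence of a dominated splitting with one-dimensional dominating subbundle. Dominated splittings persist, with uniform constants, for nearby cocycles and over all compact invariant sets in some neighborhood $O_\lambda$ of $\lambda$ \cite[App.\ B]{BDV}.

Finitely many of the open sets $\{\lambda':\lambda'\subset O_\lambda\}$ cover $\cL$. Hence, on a neighborhood $N$ of $\sigma$, inequality \eqref{gap} holds along every member of $\cL$, with uniform constants and with $\tau$ taken from a finite list. By \eqref{upper}, inequality \eqref{stable} holds uniformly on $N$. Applying it to the powers of $\gamma$ gives the length estimate.

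Conversely, for $\tau:\PSL_2(\C)\to\mathrm{SO}(3,1)$ and suitable $p$ we have $\log\frac{s_1}{s_2}(\tau(g))=d(p,gp)$. Since \eqref{stable} passes to Hausdorff limits, simple-stable representations are lamination Anosov.
\end{proof}

\begin{Lemma}\label{test}
There is a finite set $\cC$ of simple closed geodesics, possibly including boundary components, such that for every $D$:
\begin{enumerate}
\item the representations $\sigma:\pi_1(F)\to\PSL_2(\C)$ with $\ell_\sigma\leq D$ on $\cC$ can all be conjugated into one compact set;
\item only finitely many $\phi\in\Mod_0(F)$ satisfy $\ell_F(\phi(c))\leq D$ for all $c\in\cC$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Generate $\pi_1(F)$ by simple loops $x_i$ meeting only at the base point. Of the three ways to pair the four ends of $x_i$ and $x_j$, only one has a crossing. So one of $x_ix_j^{\pm1}$ is freely homotopic to a simple curve. Let $\cC$ consist of the primitive geodesics underlying these products and the $x_i$.

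If (1) failed, rescaling would give an action on an $\R$-tree with no global fixed point in which all members of $\cC$ are elliptic \cite{Be,Pa}. If two elliptic isometries of a tree have elliptic product, their fixed trees meet. So the fixed trees of the $x_i$ meet pairwise and have a common point, a contradiction.

For (2), apply (1) to $j\circ\phi$, where $j$ is the holonomy of $F$. Some point of $\HH$ is moved a bounded distance by all the $j\phi(x_i)$. Project it to the convex set $\widetilde F$ and translate it into a compact fundamental domain. After an inner automorphism, the $\phi(x_i)$ then lie in a fixed finite set.
\end{proof}

\section{JSJ decompositions}\label{sec:jsj}

We use Bowditch's form \cite{Bo} of Sela's JSJ splitting \cite{Sela}, as in \cite[\S3]{CLS}. A closed surface group is regarded as a single Fuchsian vertex. Otherwise, the splitting is a finite graph of groups with infinite cyclic edge groups. Each edge joins a \emph{cyclic} vertex to a \emph{Fuchsian} or \emph{rigid} vertex. A Fuchsian vertex group $\Gamma_v$ is the fundamental group of a compact hyperbolic surface $F_v$. Its incident edges correspond bijectively to the components of $\partial F_v$ and carry their fundamental groups.

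Every automorphism of $\Gamma$ induces an automorphism of the Bass--Serre tree. The resulting isomorphisms between Fuchsian vertex groups respect the boundary, so they are induced by homeomorphisms.

Let $v$ be a cyclic vertex of valence $n_v$, with $\Gamma_v=\langle a\rangle$. An edge at $v$ exhibits $\Gamma$ as an amalgam or an HNN extension. The associated \emph{twist} conjugates one factor by $a$, or multiplies the stable letter by $a$. Let $\cT_v\subset\Out(\Gamma)$ be the group generated by these $n_v$ twists.

\begin{Theorem}[Sela \cite{Sela}, Levitt \cite{Le}; see {\cite[\S3]{CLS}}]\label{out}
There is a finite index subgroup $\Out_0(\Gamma)$ of $\Out(\Gamma)$ for which restriction to the Fuchsian vertex groups gives an exact sequence
\[
1\to\bigoplus_{v\text{ cyclic}}\cT_v\to\Out_0(\Gamma)\xrightarrow{\ \psi\ }\bigoplus_{v\text{ Fuchsian}}\Mod_0(F_v)\to1 .
\]
The twists at $v$ identify $\cT_v$ with $\Z^{n_v}/\Z(1,\dots,1)$.
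\end{Theorem}

A \emph{star} at $v$ is a choice of a lift $\tilde v$ to the tree and of one lift at $\tilde v$ of each edge at $v$. We identify $\langle a\rangle$ with the stabilizer of $\tilde v$, and write $B_1,\dots,B_{n_v}$ for the stabilizers of the other endpoints. Twists at other cyclic vertices involve none of these edges. So an element of $\ker\psi$ with $\cT_v$-component $(k_1,\dots,k_{n_v})$ has a representative which acts on each $B_i$ as conjugation by $a^{k_i}$.

\section{Basic properties of weakly amalgam Anosov representations}\label{sec:basic}

In this language, $\rho$ is \emph{amalgam Anosov} \cite{CLS} if two conditions hold. First, it is Anosov on every Fuchsian vertex group. Second, every cyclic vertex has a star and elements $a_0\in\langle a\rangle$, $a_i\in B_i$ which freely generate a subgroup on which $\rho$ is Anosov.

We say that $\rho$ is \emph{transverse} at a cyclic vertex $v$ if, for some star at $v$ and some $\tau$, the matrix $A=\tau\rho(a)$ is biproximal and each $B_i$ contains elements $b_i^+,b_i^-$ with
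\[
\tau\rho(b_i^{\pm})\,\xi^\pm\not\subset\theta^\pm .
\]
Here $\xi^\pm$ and $\theta^\pm$ are the attracting line and the attracting hyperplane of $A^{\pm1}$. If $G=\PSL_2(\C)$, this holds as soon as $\rho(a)$ is loxodromic and no $\rho(B_i)$ fixes an endpoint of its axis: take $\tau$ with values in $\mathrm{SO}(3,1)$.

\begin{Definition}
A representation $\rho:\Gamma\to G$ is \emph{weakly amalgam Anosov} if
\begin{enumerate}
\item its restriction to every Fuchsian vertex group is lamination Anosov, and
\item it is transverse at every cyclic vertex of valence at least two.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{basic}
The set $\Xw$ is open, is $\Out(\Gamma)$-invariant, and contains $\Xaa$.
\end{Proposition}

\begin{proof}
Condition (1) is open by Lemma \ref{uniform}. Condition (2) is open because biproximality is open and $\xi^\pm,\theta^\pm$ vary continuously. Automorphisms take stars to stars and induce homeomorphisms between the surfaces $F_v$, so the set is invariant.

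Suppose that $\rho$ is amalgam Anosov. Condition (1) follows from (A1). For (2), apply (A2) to $H=\langle a_0,\dots,a_{n_v}\rangle$. A nonzero power of $\tau\rho(a)$ is biproximal, so $\tau\rho(a)$ is too. For $i\geq1$, the element $a_i$ moves both fixed points of $a_0$ in $\partial H$. We may therefore take $b_i^\pm=a_i$.
\end{proof}

\section{Wandering representations of surface groups}\label{sec:surf}

In this section $G=\PSL_2(\C)$. The surface $F$ is oriented, has genus $g$ and $b\geq0$ boundary components, and is not a pair of pants. Fix $t_1,\dots,t_b\in G$ with $\tr^2t_i\neq4$. Their conjugacy classes $C_i$ are closed in $G$. Set
\[
Q=G^{2g}\times C_1\times\dots\times C_b,\qquad \mu=\prod_j[x_j,y_j]\prod_i c_i:Q\to G.
\]
Let $\cR\subset\mu^{-1}(1)$ be the set of Zariski dense representations, and let $\cM=\cR/G$. Zariski density is equivalent to irreducibility in the $7$-dimensional irreducible representation of $G$, so $\cR$ is Zariski open in $\mu^{-1}(1)$.

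\begin{Theorem}\label{surface}
For $\sigma\in\cM$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\sigma$ is simple-stable.
\item[(b)] $\sigma$ is wandering for the action of $\Mod_0(F)$ on $\cM$.
\item[(c)] $\sigma$ has a neighborhood $V$ such that, for each $\sigma'\in V$, only finitely many $\phi\in\Mod_0(F)$ satisfy $\sigma'\circ\phi\in V$.
\item[(d)] $\ell_\sigma>0$ on $\cS$, and $\{\gamma\in\cS:\ell_\sigma(\gamma)\leq D\}$ is finite for every $D$.
\end{enumerate}
\end{Theorem}

\subsection{The symplectic structure}

The following facts are due to Goldman \cite{Go84,Go86}. For surfaces with boundary and for the $2$-form on $Q$, see \cite{GHJW,AMM,Boa}.
\begin{enumerate}
\item[(S1)] At any point of $Q$, and for any $g$ and $b$, the image of $d\mu$ is the Killing-orthogonal complement of the Lie algebra of the centralizer of that point. The space $\cM$ is a complex manifold of dimension $2m$, where $m=3g-3+b$, and $\cR\to\cM$ is a principal $G$-bundle.
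\item[(S2)] $\cM$ has a $\Mod_0(F)$-invariant holomorphic symplectic form $\omega$. Its pullback to $\cR$ is the restriction of a holomorphic $2$-form on $Q$.
\item[(S3)] Where $\gamma\in\cS$ is loxodromic, the Hamiltonian vector field of its complex length is a fixed nonzero multiple of the vector field which bends along $\gamma$ at unit speed.
\end{enumerate}
Bending inserts a rotation about the axis of $\sigma(\gamma)$ into the gluing along $\gamma$. In particular, the bending flow is $2\pi$-periodic.

\begin{Lemma}\label{nonconstant}
If $\gamma\in\cS$, then $\tr^2\sigma(\gamma)$ is not constant on any nonempty open subset of $\cR$.
\end{Lemma}

\begin{proof}
Let $\sigma$ lie in the open set. Recall that a nontrivial element of $G$ has one-dimensional centralizer.

Suppose first that $\gamma$ is nonseparating, say $\gamma=x_1$. If $x_1=1$, we may perturb it within the centralizer of $y_1$, so assume $x_1\neq1$. The image of $\pi_1(F\smallsetminus\gamma)$ contains $x_1$ and $y_1x_1y_1^{-1}$. If its centralizer were infinite, the Lie algebra of that centralizer would be a line preserved also by $y_1$, contrary to Zariski density. Apply (S1) to the tuple obtained by replacing $(x_1,y_1)$ with $y_1x_1^{-1}y_1^{-1}$, varying in its conjugacy class. (The formula for $d\mu$ holds for arbitrary classes.) We find that $\mu$ is a submersion even with $x_1$ held fixed. Hence $x_1$ can be varied freely in $\cR$.

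Now suppose that $\gamma$ separates. Write $Q=Q_A\times Q_B$ and $\mu=\mu_A\mu_B$, with $\sigma(\gamma)=\mu_A$. Let $\mathfrak z_A,\mathfrak z_B$ be the Lie algebras of the centralizers of the two sides. Each has dimension $0$, $1$ or $3$, and they intersect trivially. If both are nonzero, they are distinct lines, so $\sigma(\gamma)=1$. In that case the planes $\mathfrak z_A^\perp$ and $\mathfrak z_B^\perp$ share a nonzero vector, and (S1) gives a tangent vector to $\cR$ along which $\sigma(\gamma)$ moves. After perturbing, we may therefore assume that, say, $\mathfrak z_B=0$.

Then $\mu_B$ is a submersion, so $\cR\to Q_A$ is open near $\sigma$. The side $A$ has positive genus or carries at least two of the nontrivial classes $C_i$. In either case $\tr^2\mu_A$ is a nonconstant holomorphic function on the connected manifold $Q_A$.
\end{proof}

Give $\cM$ the invariant volume $|\omega^m\wedge\bar\omega^m|$, and set
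\[
\cM_D=\{\sigma\in\cM:\ell_\sigma(c)\leq D\text{ for all }c\in\cC\}.
\]
This set need not be compact, since its points may approach representations which are not Zariski dense.

\begin{Lemma}\label{volume}
Each $\cM_D$ has finite volume.
\end{Lemma}

\begin{proof}
Realize $Q$ as a closed affine variety. By Lemma \ref{test}, $\cM_D$ lies in the image of $\cR\cap K$, where $K$ is the intersection of $Q$ with a closed ball. Conjugacy is a semialgebraic equivalence relation on $\cR\cap K$, so it has a semialgebraic set of representatives $\Sigma$ \cite[Ch.\ 6, \S1]{vdD}.

The set $\Sigma$ is a finite union of submanifolds. Each injects continuously into $\cM$, and so has real dimension at most $4m$. By Crofton's formula, a bounded semialgebraic set of dimension at most $4m$ has finite $4m$-dimensional Hausdorff measure. By (S2), the pullback of the volume form is the restriction of a form which is bounded on $K$. Thus the image of $\Sigma$ has finite volume.
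\end{proof}

\subsection{Harnack's inequality}

\begin{Proposition}\label{harnack}
If $\sigma\in\cM$ satisfies {\rm(c)}, then
\begin{enumerate}
\item[(i)] $\inf_{\gamma\in\cS}\ell_\sigma(\gamma)>0$, and
\item[(ii)] for every $D$, only finitely many $\phi\in\Mod_0(F)$ satisfy $\sigma\circ\phi\in\cM_D$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We may take $V$ to be the unit ball of a holomorphic chart centered at $\sigma$. Let $V_r$ be the concentric ball of radius $r$.

Every $\gamma\in\cS$ is loxodromic throughout $V$. Otherwise its squared trace takes a value in $[0,4]$. By Lemma \ref{nonconstant} and the open mapping theorem, $\sigma'(\gamma)$ then has finite order for some $\sigma'\in V$. Infinitely many powers of the Dehn twist about $\gamma$ fix $\sigma'$, contrary to (c).

So the complex length of $\gamma$ has a holomorphic branch $L_\gamma$ on $V$, whose real part is the positive function $\sigma'\mapsto\ell_{\sigma'}(\gamma)$. Apply the Harnack and Borel--Carath\'eodory inequalities on complex lines through $\sigma$. For all $\sigma'\in V_{1/2}$ and $\gamma\in\cS$ we obtain
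\begin{equation}\label{har}
\ell_{\sigma'}(\gamma)\leq3\,\ell_\sigma(\gamma),\qquad |L_\gamma(\sigma')-L_\gamma(\sigma)|\leq2\,\ell_\sigma(\gamma).
\end{equation}

To prove (i), let $H_\gamma$ be the bending vector field. By \eqref{har}, Cauchy's estimates and (S3), both the norm and the Lipschitz constant of $H_\gamma$ on $V_{1/4}$ are at most $\kappa=C\ell_\sigma(\gamma)$, where $C$ is independent of $\gamma$. Suppose that $2\pi\kappa<1/8$. An orbit starting in $V_{1/8}$ then stays in $V_{1/4}$ for time $2\pi$, at which time it closes up. Let $s$ be its maximal speed. Its velocity has mean zero, and any two values of the velocity differ by at most $2\pi\kappa s$. Hence $s\leq2\pi\kappa s$, so $s=0$. (This is a crude form of Yorke's bound on periods \cite{Yo}.) Thus $H_\gamma$ vanishes on $V_{1/8}$ and $L_\gamma$ is constant there, contradicting Lemma \ref{nonconstant}. Therefore $\ell_\sigma(\gamma)\geq1/(16\pi C)$.

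To prove (ii), suppose that $\sigma\circ\phi_n\in\cM_D$ for a sequence of distinct $\phi_n$. Boundary lengths are constant on $\cM$, so \eqref{har} shows that all the sets $V_{1/2}\circ\phi_n$ lie in $\cM_{3D}$. They have equal positive volume. By Lemma \ref{volume}, some point lies in infinitely many of them. If $\sigma'\circ\phi_{n_0}$ is such a point, with $\sigma'\in V_{1/2}$, then $\sigma'\circ\phi_{n_0}\phi_n^{-1}\in V$ for infinitely many $n$. This contradicts (c).
\end{proof}

\subsection{Pleated surfaces}

Let $\mathrm{Teich}$ be the Teichm\"uller space of marked hyperbolic structures on $F$ with geodesic boundary of lengths $\ell(t_i)$, where length zero means a cusp. The next lemma is Thurston's construction \cite{Th}. Our representations may be indiscrete, and even abelian on a pair of pants, so we give the details (compare \cite{GKW} for $\PSL_2(\R)$).

\begin{Lemma}\label{pleat}
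Suppose that $\sigma\in\cR$ and $\ell_\sigma>0$ on $\cS$. For each $\gamma\in\cS$ there are $Y_\gamma\in\mathrm{Teich}$ and a $\sigma$-equivariant $1$-Lipschitz map $f_\gamma:\widetilde Y_\gamma\to\HH$ which is isometric on each lift of the geodesic representing $\gamma$.
\end{Lemma}

\begin{proof}
Extend $\gamma$ to a pants decomposition. Consider one pair of pants, with boundary holonomies $x,y,z$ satisfying $xyz=1$. Each has exactly two fixed points in $\partial\HH$, and any two of them generate the holonomy group.

Suppose that this group fixes at most one point of $\partial\HH$. Choose fixed points $p_x,p_y,p_z$ of $x,y,z$, none of them fixed by the whole group. They are pairwise distinct. So the ideal triangles $(p_x,p_y,p_z)$ and $(p_x,p_y,yp_z)$ are nondegenerate; note that $yp_z=x^{-1}p_z$. Their translates define an equivariant map of the universal cover of the open pair of pants, with its ideal triangulation by two triangles.

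Pull back the metric. Horospheres at $p_x$ pull back to horocycles, and $x$ displaces them by $\ell(x)$. The completion therefore has a boundary geodesic of length $\ell(x)$, or a cusp if $\ell(x)=0$. The same holds for $y$ and $z$. The map is $1$-Lipschitz, so it extends to the completion.

If the group fixes two points, write $x(w)=\alpha w$ and $y(w)=\beta w$. Replace $y$ by $w\mapsto\beta w+1$. This preserves all three boundary lengths and puts us in the previous case. Compose the resulting map with the projection $(w,h)\mapsto(0,h)$ of upper half-space. This projection is $1$-Lipschitz and intertwines the modified action with the original one.

Finally, an equivariant $1$-Lipschitz map sends a lift of a boundary geodesic of length $\ell(x)>0$ isometrically onto the axis of $x$. So we can glue the pairs of pants with the twist parameters for which their maps agree.
\end{proof}

\begin{Proposition}\label{compact}
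If $\sigma\in\cM$ satisfies {\rm(i)} and {\rm(ii)}, then $\sigma$ is simple-stable.
\end{Proposition}

\begin{proof}
We have $\ell_{Y_\gamma}\geq\ell_\sigma$. By (i), the curves of $\cS$ have length bounded below on all the $Y_\gamma$. Mumford's compactness theorem gives a compact set $K\subset\mathrm{Teich}$ and elements $\phi_\gamma\in\Mod_0(F)$ with $Y_\gamma\in\phi_\gamma(K)$. Hence there is a $D$ such that
\[
\ell_\sigma(\phi_\gamma(c))\leq\ell_{Y_\gamma}(\phi_\gamma(c))\leq D\qquad\text{for all }c\in\cC,\ \gamma\in\cS.
\]
By (ii), only finitely many $\phi_\gamma$ occur. So the $Y_\gamma$ lie in a compact subset of $\mathrm{Teich}$.

Truncate any cusps along horocycles of length one. Simple closed geodesics avoid the discarded parts. The truncated surfaces are uniformly bi-Lipschitz to $F$, by maps respecting the markings. Lifting these maps and composing with $f_\gamma$ gives equivariant, uniformly Lipschitz maps $u_\gamma:\widetilde F\to\HH$.

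A lift of the $Y_\gamma$-geodesic $\gamma$ pulls back to a uniform quasigeodesic in $\widetilde F$, which is uniformly close to the corresponding lift of $\gamma\subset F$. Since $f_\gamma$ is isometric on the former lift, \eqref{stable} holds along $\gamma$ with uniform constants and with $u_\gamma(o)$ in place of $p$. The generators move the points $u_\gamma(o)$ a uniformly bounded distance. As $\sigma$ fixes no point of $\partial\HH$, these points form a bounded set, and we may replace them all by $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
Lemmas \ref{uniform} and \ref{test}(2) show that (a) implies (b) and (d). Clearly (b) implies (c). Conditions (i) and (ii) follow from (c) by Proposition \ref{harnack}, and from (d) by Lemma \ref{test}(2). They imply (a) by Proposition \ref{compact}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Theorem \ref{main} follows from Proposition \ref{basic} and the next two propositions. In the first, $G$ is again arbitrary.

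\begin{Proposition}
If $K\subset\Xw$ and $K'\subset\X$ are compact, then $K\circ\phi$ meets $K'$ for only finitely many $\phi\in\Out(\Gamma)$.
\end{Proposition}

\begin{proof}
Suppose not. The space $\Hom(\Gamma,G)$ is locally compact and its projection to $\X$ is open. So there are representations $\rho_n$, converging to a weakly amalgam Anosov $\rho$, and distinct $\phi_n\in\Out(\Gamma)$ such that
\begin{equation}\label{bounded}
\sup_n\ell_{\rho_n}(\phi_n(g))<\infty\qquad\text{for every }g\in\Gamma.
\end{equation}
This property survives passing to subsequences and multiplying the $\phi_n$ on the right by a fixed element. We may thus assume that $\phi_n\in\Out_0(\Gamma)$.

Lemmas \ref{uniform} and \ref{test}(2), applied to each $F_v$, show that $\psi(\phi_n)$ takes finitely many values. So we may assume that $\phi_n\in\ker\psi$. By Theorem \ref{out}, the $\cT_v$-components of the $\phi_n$ are unbounded for some cyclic vertex $v$ of valence at least two. After passing to a subsequence, there are indices $i\neq j$ such that the $j$th coordinate exceeds the $i$th by $k_n\to+\infty$.

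Use the transversality data of $\rho$ at $v$. The element $\phi_n(b_i^+b_j^-)$ is conjugate to $b_i^+a^{k_n}b_j^-a^{-k_n}$. Let $\alpha_n^+$ and $\alpha_n^-$ be the eigenvalues of $A_n=\tau\rho_n(a)$ of largest and smallest modulus. Since $A_n$ converges to the biproximal matrix $A$, the matrices $(A_n/\alpha_n^\pm)^{\pm k_n}$ converge to the projections onto $\xi^\pm$ along $\theta^\mp$. Write these projections as $e_\pm\otimes f_\pm$, where $e_\pm$ spans $\xi^\pm$ and $\ker f_\pm=\theta^\mp$. Then
\[
\Big(\frac{\alpha_n^-}{\alpha_n^+}\Big)^{k_n}\tr\tau\rho_n\big(\phi_n(b_i^+b_j^-)\big)\longrightarrow f_-\big(\tau\rho(b_i^+)e_+\big)\,f_+\big(\tau\rho(b_j^-)e_-\big)\neq0 .
\]
So these traces are unbounded, contradicting \eqref{bounded}.
\end{proof}

\begin{Proposition}
Suppose that $G=\PSL_2(\C)$ and every $F_v$ is orientable. If $\rho$ is generic and wandering, then $\rho$ is weakly amalgam Anosov.
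\end{Proposition}

\begin{proof}
Let $U$ be a neighborhood of $\rho$ which meets $U\circ\phi$ for only finitely many $\phi$.

Consider a cyclic vertex of valence at least two, with generator $a$. A power of $a$ generates an edge group, so $\rho(a)$ is neither trivial nor parabolic. If it were elliptic, we could choose $k_n\to\infty$ with $\rho(a)^{k_n}\to1$. The twist $T$ in an incident edge has infinite order by Theorem \ref{out}, and $\rho\circ T^{k_n}\to\rho$, a contradiction. So $\rho(a)$ is loxodromic. The adjacent vertex groups have Zariski dense image, so $\rho$ is transverse at this vertex.

Now let $F$ be the surface of a Fuchsian vertex and $\sigma=\rho|_{\pi_1(F)}$. If $F$ is a pair of pants, then $\cS$ is empty and there is nothing to prove. Otherwise, by Theorem \ref{surface} and Lemma \ref{uniform}, it suffices to verify (c) for $\sigma$. This is immediate if $F$ is closed. If $F$ has boundary, we must keep track of how it is glued in.

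Realize the splitting as a graph of spaces $F\cup Y$ with $F\cap Y=\partial F$. Choose a point $p_i$ on each boundary loop $c_i$, and let $P=\{p_1,\dots,p_b\}$. Extend $\rho$ to a homomorphism from the fundamental groupoid $\pi_1(F\cup Y,P)$ to $G$. Define $\cM$ using the images $t_i$ of the $c_i$. Let $\widehat\cM$ be the space of homomorphisms $\pi_1(F,P)\to G$ which send each $c_i$ to $t_i$ and are Zariski dense on $\pi_1(F,p_1)$. Keeping the homomorphism on $\pi_1(Y,P)$ fixed, van Kampen's theorem gives a continuous map
\[
J:\widehat\cM\to\X,
\]
and a point $x_0$ with $J(x_0)=\rho$.

The group $Z=\prod_iZ_G(t_i)$ acts on $\widehat\cM$: the value $h$ on a path from $p_i$ to $p_j$ is replaced by $z_ihz_j^{-1}$. Its orbits are the fibers of $\widehat\cM\to\cM$. Since $\cR\to\cM$ and the orbit maps $G\to C_i$ are submersions, there is a continuous local section $s$ with $s(\sigma)=x_0$.

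Mapping classes of $F$ relative to $\partial F$ act on $\widehat\cM$ by precomposition, and this action commutes with that of $Z$. They extend by the identity on $Y$ to elements of $\Out(\Gamma)$, and $J$ is equivariant. The Dehn twist about $c_i$ acts as $t_i^{\pm1}\in Z$.

If $t_i$ is loxodromic, then $\langle t_i\rangle$ is cocompact in $Z_G(t_i)$. If not, the adjacent cyclic vertex has valence one, by the first part of the proof. The component of $Y$ containing $p_i$ then has cyclic fundamental group and contains no other $p_j$. Its holonomy commutes with the identity component of $Z_G(t_i)$, so $J$ is invariant under that identity component. Let $Z_0$ be the product of these identity components over the nonloxodromic $t_i$. Then $Z_0$ is normal in $Z$, the map $J$ is $Z_0$-invariant, and the boundary twists generate a cocompact subgroup of $Z/Z_0$.

Choose neighborhoods $V$ of $\sigma$ and $N$ of $1\in Z$ with $J(N\cdot s(V))\subset U$. Suppose that $\sigma'\in V$ and that $\sigma_n=\sigma'\circ\phi_n\in V$ for a sequence of distinct $\phi_n\in\Mod_0(F)$. Lift $\phi_n$ to a mapping class $\Phi_n$ relative to the boundary. Then
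\[
s(\sigma')\circ\Phi_n=z_n\cdot s(\sigma_n)\qquad\text{for some }z_n\in Z.
\]
After adjusting the lifts by boundary twists and passing to a subsequence, $z_n$ converges in $Z/Z_0$. For a fixed large $k$ and all $n\geq k$ we have $z_k^{-1}z_n\in Z_0N$ and
\[
s(\sigma_k)\circ\Phi_k^{-1}\Phi_n=z_k^{-1}z_n\cdot s(\sigma_n).
\]
Applying $J$, we see that $U\circ\Phi_k^{-1}\Phi_n$ meets $U$. The elements $\Phi_k^{-1}\Phi_n$ are distinct in $\Out(\Gamma)$, since their restrictions to the vertex group are distinct. This contradiction proves (c).
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Surface groups}

\begin{proof}[Proof of Theorem \ref{closed}]
The assertion about lifts follows from the first assertion and Theorem \ref{lift} below. By Theorem \ref{main} and Lemma \ref{uniform}, it remains to show that a representation $\rho$ which is not Zariski dense is not wandering.

Such a representation is reducible, or preserves a pair of points of $\partial\HH$, or has finite image. These three families lie in subvarieties of dimension at most $4g$, where $g$ is the genus. Every irreducible component of $\Hom(\pi_1(S),\PSL_2(\C))$ has dimension at least $6g-3>4g$, so it meets $\cR$. By Lemma \ref{nonconstant}, the squared trace of each $\gamma\in\cS$ is nonconstant, hence open, on every component.

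Some $\gamma\in\cS$ has $\tr^2\rho(\gamma)\in[0,4]$. Indeed, $[x_1,y_1]$ serves if $\rho$ is reducible, and otherwise some standard generator has image of finite order. So $\rho$ is a limit of representations sending $\gamma$ to an element of finite order. Each of these has infinite stabilizer, and $\rho$ is not wandering.
\end{proof}

\subsection{3-manifold groups}

Let $G=\PSL_2(\C)$ and $\Gamma=\pi_1(M)$, where $M$ is the hyperbolizable $3$-manifold of \cite[\S7.6]{CLS}. Its JSJ splitting has one Fuchsian vertex, whose surface $F$ is orientable of genus three with boundary curves $c_1,c_2$. A cyclic vertex $\langle c_i\rangle$ joins it to a rigid vertex group $\Lambda_i$. There is an epimorphism from $\Lambda_i$ to a free group of rank two which takes $c_i$ to a basis element.

The Canary--Storm domain $W(M)$ consists of the representations which are primitive-stable on $\pi_1(F)$ and, for each $i$, on some free group with basis $c_i$, an element of $\Lambda_i$ and an element of $\pi_1(F)$. Here \emph{primitive-stable} means that \eqref{stable} holds uniformly along the axes of primitive elements. Such representations are Schottky on proper free factors \cite[Lem.\ 3.2]{Mi}.

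\begin{Proposition}
The set $\Xw$ contains $W(M)\cup\Xaa$ and is not contained in the closure of this union. In particular, $W(M)$ is not a maximal domain of discontinuity.
\end{Proposition}

\begin{proof}
Let $\rho\in W(M)$. The Schottky free factors of rank two show that $\rho$ is transverse at both cyclic vertices. Each $\gamma\in\cS$ misses an essential arc, so it lies in a proper free factor of $\pi_1(F)$. If $t$ belongs to a basis of a complementary factor, the elements $\gamma^nt$ are primitive, and their axes follow that of $\gamma$ for arbitrarily long times. So $\rho$ is simple-stable on $\pi_1(F)$, and $\rho\in\Xw$.

Let $\sigma_0$ be the holonomy of a complete finite area hyperbolic structure on the interior of $F$. Simple closed geodesics avoid a neighborhood of the cusps, so $\sigma_0$ is simple-stable. Choose a free factor $H=\langle c_1,x\rangle$ of rank two. The representations which are discrete and faithful on $H$ form a closed set \cite{Jo}, and $\sigma_0$ is a limit of representations making $c_1$ elliptic. Moreover, $c_1$ and $c_2$ are loxodromic on an open dense set. So near $\sigma_0$ there is a Zariski dense, simple-stable $\sigma$, with loxodromic boundary, which is not discrete and faithful on $H$.

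Extend $\sigma$ to each $\Lambda_i$ through its free quotient, sending the second basis element to an element which moves both fixed points of $\sigma(c_i)$. The extension lies in $\Xw$. On the other hand, every point of the closure of $W(M)\cup\Xaa$ is discrete and faithful on $H$.
\end{proof}

\subsection{Higher rank}

\begin{Proposition}
Let $S$ be a closed orientable hyperbolic surface and $G=\PSL_2(\C)\times\PSL_2(\C)$. The union, over all proper parabolic subgroups, of the sets of simple Anosov representations is not a maximal domain of discontinuity.
\end{Proposition}

\begin{proof}
Choose $\alpha_1,\alpha_2\in\cS$ which cross. Let $\sigma_i$ be a faithful, geometrically finite representation into $\PSL_2(\C)$ whose only cusp is $\alpha_i$. If $\lambda\in\cL$ does not have $\alpha_i$ as a leaf, its leaves follow $\alpha_i$ for only a bounded time. The orbit map of $\sigma_i$ therefore takes them to uniform quasigeodesics (see \cite[\S2]{TW}), and $\sigma_i$ is Anosov along $\lambda$.

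No lamination contains both curves, so $(\sigma_1,\sigma_2)$ is lamination Anosov. It is not simple Anosov for any parabolic subgroup, since that would force one factor to be loxodromic on all of $\cS$. Now apply Theorem \ref{main}(2).
\end{proof}

\appendix
\section{Simple-stable representations lift}

\begin{Theorem}\label{lift}
If $S$ is a closed orientable hyperbolic surface, then every simple-stable $\sigma:\pi_1(S)\to\PSL_2(\C)$ lifts to $\SL_2(\C)$.
\end{Theorem}

We construct an equivariant immersion. The properness of the energy adapts arguments of Goldman--Wentworth \cite{GoW} and Labourie \cite{La}. Moving branch points is a standard surgery \cite{CDF}, and Lin \cite{Lin} has used it together with the energy to study representations into $\PSL_2(\R)$.

We need the theorem of Osserman \cite{Os} and Gulliver \cite{Gu} that an area minimizing branched minimal immersion $f$ into a Riemannian $3$-manifold has no true interior branch point. That is, near a branch point $f(z)=h(z^k)$ in a suitable holomorphic coordinate, where $k\geq2$ and $h$ is a conformal embedding.

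\begin{proof}
Since $\ell_\sigma>0$ on separating curves, $\sigma$ is irreducible. For $Y$ in the Teichm\"uller space of $S$, let $E(Y)$ be the least energy of an equivariant map $\widetilde Y\to\HH$. It is attained by a harmonic map \cite{Do}. The function $E$ is continuous, because a $K$-quasiconformal map changes energy by a factor of at most $K$.

The Cauchy--Schwarz inequality on annuli with core $\gamma\in\cS$ gives
\[
\ell_\sigma(\gamma)^2\leq2E(Y)\Ext_Y(\gamma),
\]
where $\Ext$ is extremal length. For a fixed $Y_0$ we have $\Ext_{Y_0}(\gamma)\leq C\ell_{Y_0}(\gamma)^2$ on $\cS$. Lemma \ref{uniform} now gives $\Ext_{Y_0}(\gamma)/\Ext_Y(\gamma)\leq C'E(Y)$. By Kerckhoff \cite{Ke}, the supremum of this ratio is $e^{2d(Y_0,Y)}$, where $d$ is the Teichm\"uller distance. So $E$ is proper.

The minimizers of $E$ thus form a nonempty compact set. Choose one, $Y$, of largest Euclidean norm in a Bers embedding, and let $f$ be its harmonic map. Energy is at least area, with equality exactly for weakly conformal maps. For any smooth equivariant map $u$, the conformal classes of $u^*g_{\HH}+\epsilon g_S$, as $\epsilon\to0$, show that $\min E\leq\mathrm{Area}(u)$. Hence $f$ is weakly conformal and minimizes area.

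Suppose that $f$ has a branch point, so that $f(z)=h(z^k)$ on a coordinate disk $|z|<2$. For small $t\in\C$, put
\[
\zeta_t(z)=z(1+t/z^2)^{1/k}\qquad(1/2<|z|<3/2).
\]
Form $Y_t$ by removing $\{|z|\leq1\}$ from $Y$ and attaching the disk $\{|z|<3/2\}$ by $\zeta_t$. This is a holomorphic family of marked Riemann surfaces passing through $Y$ at $t=0$. The polynomial $P_t(z)=z^k+tz^{k-2}$ equals $\zeta_t(z)^k$. So $h\circ P_t$ and $f$ combine to give a weakly conformal equivariant map on $\widetilde Y_t$. It has the same area as $f$, because $P_t$ covers the unit disk $k$ times. Hence every $Y_t$ minimizes $E$.

The Kodaira--Spencer class of the family at $t=0$ is represented by the vector field $(kz)^{-1}\partial_z$ on the annulus. Its pairing with a holomorphic quadratic differential $q(z)\,dz^2$ on $Y$ is a nonzero multiple of $q(0)$, and some such differential has $q(0)\neq0$. So $t\mapsto Y_t$ is a nonconstant holomorphic map whose norm has an interior maximum, which is impossible.

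Therefore $f$ is an immersion, and $f^*T\HH$ descends to the bundle $TS\oplus\R$ over $S$. The obstruction to lifting $\sigma$ is the second Stiefel--Whitney class of this bundle. It vanishes because $\chi(S)$ is even.
\end{proof}

\end{document}
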